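\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gs}{\textsc{Geodetic Set}}
\newcommand{\segs}{\textsc{Segment Splitting}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\pw}{\mathtt{pw}}
\newcommand{\fvs}{\mathtt{fvs}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Hardness Proof for Geodetic Set on Graphs of\\
Constant Pathwidth and Feedback Vertex Set Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \gs\ problem asks for at most $k$ vertices of a graph such that the
shortest paths between them together visit every vertex.
Tale [IPEC 2025] showed that it is \NP-complete on graphs of pathwidth at most
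$17$ and feedback vertex set number at most $13$, which settled a question of
Kellerhals and Koana. We give a short, self-contained proof of this theorem and
lower the two constants to $8$ and $5$. Apart from pendant vertices and one
path of length two, our graph is a subdivision of a complete bipartite graph
with six vertices on one side.
\end{abstract}

\section{Introduction}

A set $X$ of vertices of an undirected graph $G$ \emph{covers} a vertex $v$ if
$v$ lies on a shortest path with both ends in $X$. It is a \emph{geodetic set}
if it covers all of $G$. Given $G$ and an integer $k$, the \gs\ problem, which
goes back to Harary, Loukakis, and Tsouros~\cite{HLT93}, is to decide whether
$G$ has a geodetic set with at most $k$ vertices.

Problems defined by distances often stay hard on tree-like graphs, because a
small separator can transmit large numbers in the form of path lengths.
\textsc{Metric Dimension}, for example, is \NP-hard on graphs of constant
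pathwidth~\cite{LP22}. For \gs, Kellerhals and Koana~\cite{KK22} established
\textsf{W}[1]-hardness for the combination of pathwidth, feedback vertex set
number, and solution size. Tale~\cite{Tale25} then proved \NP-completeness on
graphs of pathwidth at most $17$ and feedback vertex set number at most $13$.
We reprove his theorem in the following stronger form.

\begin{theorem}\label{thm:main}
\gs\ is \NP-complete on graphs that have both pathwidth at most $8$ and
feedback vertex set number at most $5$.
\end{theorem}

To our knowledge, Tale's is the only earlier proof for any constants. It
reduces from \textsc{3-Dimensional Matching} and uses thirteen common branching
vertices. Each selection gadget holds a subtree for every triple of the
instance, together with auxiliary paths that let the pendant vertices cover the
triples not selected. The analysis determines the set covered by the pendant
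vertices, and then divides each gadget into six kinds of region to locate its
solution vertex.

We reduce from a two-coloring problem instead. Every gadget is then a single
subdivided star, and a color is chosen by taking one of two neighbors of its
center. No unselected alternatives are left to be covered, since stars of
opposite colors cover one another. The auxiliary paths and the case analysis
disappear, and the proof rests on three distance computations.

Several ideas are inherited. Kellerhals and Koana~\cite{KK22} represent a
number by two paths whose lengths vary in opposite directions, and they bound
the widths by deleting vertices until subdivided stars remain. From
Tale~\cite{Tale25} we take the overall plan: all gadgets are attached to a
constant number of common vertices, the budget allows one vertex per selection
gadget, and a constraint is tested by letting a route through one common vertex
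compete with such pairs of paths. We use no lemma of either paper. The only
result we rely on is the \NP-hardness of \textsc{Set Splitting}.

\paragraph*{Related Work}
\gs\ is \NP-hard on chordal bipartite graphs~\cite{DPRS10} and on interval
graphs~\cite{CDFGL26}. It can be solved in polynomial time on outerplanar
graphs~\cite{Mez18}. It is fixed-parameter tractable for treedepth and for
feedback edge set number~\cite{KK22}, and for treewidth when the input is
chordal~\cite{CDFGL26}. Counterparts of Tale's theorem were recently obtained
for \gs\ on directed acyclic graphs~\cite{FGLMPT26} and for \textsc{Strong
Metric Dimension}~\cite{Tale26}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Graphs are simple and unweighted, the length of a
path is its number of edges, and $\dist(u,v)$ is the distance from $u$ to $v$.
A \emph{pendant vertex} is a vertex of degree one. We use two immediate facts.
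\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Every geodetic set contains every pendant vertex. A shortest path that
avoids a pendant vertex and ends at its neighbor remains a shortest path when
extended to that pendant vertex.
\item Suppose that the internal vertices of a path $R$ have degree two and lie
outside a set $X$. Then a path with both ends in $X$ that visits an internal
vertex of $R$ contains all of $R$.
\end{enumerate}

\paragraph*{Parameters}
The \emph{feedback vertex set number} $\fvs(G)$ is the least number of vertices
whose deletion turns $G$ into a forest. A \emph{path decomposition} of $G$ is a
sequence of vertex sets, called bags, such that each vertex occurs in a
nonempty interval of bags and the ends of each edge share a bag. The
\emph{pathwidth} $\pw(G)$ is the least $w$ for which $G$ has a path
decomposition whose bags have at most $w+1$ vertices.

\section{NP-Hardness}

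A coloring with colors $0$ and $1$ \emph{splits} a set if the set contains an
element of each color. In \textsc{Set Splitting} we are given sets
$F_1,\dots,F_m\subseteq[N]$, where $m\ge1$, and ask whether some coloring of
$[N]$ splits all of them. This problem is \NP-complete; see~\cite{Lov73}
and~\cite[SP4]{GJ79}.

We work with a geometric version, which we call \segs. An instance consists of
an integer $n$ in unary, a set $\calP\subseteq[n]^2$ of \emph{points}, and a
nonempty set $\calS$ of horizontal or vertical closed \emph{segments} with ends
in $[n]^2$. The question is whether some coloring $\chi\colon\calP\to\{0,1\}$
splits every segment. Its hardness follows from the standard device of making
one copy of an element for each occurrence (compare~\cite{Tov84}).

\begin{lemma}\label{lem:segments}
\segs\ is \NP-hard.
\end{lemma}

\begin{proof}
Given $F_1,\dots,F_m\subseteq[N]$, let $n=\max\{N,2m\}$. Whenever $i\in F_j$,
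create the points $(i,2j-1)$ and $(i,2j)$. Join every two consecutive points of
a column by a vertical segment, and add the horizontal segment
$[1,n]\times\{2j\}$ for each $j\in[m]$.

In each column, the heights of the points are alternately odd and even. So a
coloring splits all vertical segments if and only if, for some
$f\colon[N]\to\{0,1\}$, the points of column $i$ have color $f(i)$ at even
heights and color $1-f(i)$ at odd heights. Such a coloring splits the $j$th
horizontal segment if and only if $f$ splits $F_j$.
\end{proof}

We write a segment as $s=[x_1,x_2]\times[y_1,y_2]$, where $x_1=x_2$ or
$y_1=y_2$. For a point $p=(x,y)$, let
\[
\mu(p,s)=\min\{x-x_1,\;x_2-x,\;y-y_1,\;y_2-y\}.
\]
All four terms are nonnegative exactly when $p\in s$, and two of them sum to
zero. Hence
\begin{equation}\label{eq:mu}
\mu(p,s)=0\ \text{ if } p\in s,\qquad \mu(p,s)<0\ \text{ if } p\notin s.
\end{equation}

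\paragraph*{Reduction}
Let $(n,\calP,\calS)$ be an instance of \segs, and let $M=10n$. We build a
graph $G$, shown in Figure~\ref{fig:reduction}. By a \emph{leg} we mean one of
the long paths added below. The internal vertices of each leg are new and have
degree two.

\medskip\noindent\textbf{Common Branching Vertices.}
Start with the six \emph{common vertices} $H=\{h_1,h_2,h_3,h_4,q_0,q_1\}$.
Attach a pendant vertex to each $h_i$, and add a vertex $o$ adjacent to $q_0$
and $q_1$.

\medskip\noindent\textbf{Point-encoding Gadget.}
For each point $p=(x,y)$, add a vertex $p$ with two new neighbors $p^0$ and
$p^1$. For $c\in\{0,1\}$, join $p^c$ to $q_c$ by a leg of length $5M$. Join $p$
to $h_1,h_2,h_3,h_4$ by legs whose respective lengths are
\[
6M+x,\qquad 6M-x,\qquad 6M+y,\qquad 6M-y.
\]

\noindent\textbf{Segment-encoding Gadget.}
For each segment $s=[x_1,x_2]\times[y_1,y_2]$, add a vertex $s$ and attach a
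pendant vertex to it. Join $s$ to each of $q_0$ and $q_1$ by a leg of length
$4M+1$. Join $s$ to $h_1,h_2,h_3,h_4$ by legs whose respective lengths are
\[
3M-x_1,\qquad 3M+x_2,\qquad 3M-y_1,\qquad 3M+y_2.
\]

Let $L$ be the set of pendant vertices of $G$. The output is $(G,k)$ with
$k=|L|+|\calP|$, and it can be computed in polynomial time. Choosing $p^c$ will
mean that $p$ gets color $c$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  v/.style={circle,draw,fill=white,inner sep=1pt,minimum size=6.5mm},
  b/.style={rectangle,draw,fill=white,inner sep=1pt,minimum size=6mm},
  len/.style={fill=white,inner sep=1.5pt,font=\small,sloped,pos=0.62}]
\fill[black!10,rounded corners] (-0.6,-3.1) rectangle (0.6,3.8);
\node[b] (h1) at (0,3.3) {$h_1$};
\node[b] (h2) at (0,2.4) {$h_2$};
\node[b] (h3) at (0,1.5) {$h_3$};
\node[b] (h4) at (0,0.6) {$h_4$};
\node[v] (q0) at (0,-0.6) {$q_0$};
\node[v] (o)  at (0,-1.6) {$o$};
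\node[v] (q1) at (0,-2.6) {$q_1$};
\node[v] (p)  at (-5.8,0.6) {$p$};
\node[v] (p0) at (-4.3,-0.6) {$p^0$};
\node[v] (p1) at (-4.3,-2.6) {$p^1$};
\node[b] (s)  at (5.8,0.6) {$s$};
\draw[thick] (p0)--(p)--(p1) (q0)--(o)--(q1);
\draw[dashed] (p)--node[len]{$6M+x$}(h1);
\draw[dashed] (p)--node[len]{$6M-x$}(h2);
\draw[dashed] (p)--node[len]{$6M+y$}(h3);
\draw[dashed] (p)--node[len]{$6M-y$}(h4);
\draw[dashed] (p0)--node[len]{$5M$}(q0);
\draw[dashed] (p1)--node[len]{$5M$}(q1);
\draw[dashed] (s)--node[len]{$3M-x_1$}(h1);
\draw[dashed] (s)--node[len]{$3M+x_2$}(h2);
\draw[dashed] (s)--node[len]{$3M-y_1$}(h3);
\draw[dashed] (s)--node[len]{$3M+y_2$}(h4);
\draw[dashed] (s)--node[len]{$4M+1$}(q0);
\draw[dashed] (s)--node[len]{$4M+1$}(q1);
\end{tikzpicture}
\caption{The gadgets of a point $p=(x,y)$ and of a segment
$s=[x_1,x_2]\times[y_1,y_2]$. The shaded part is shared by all gadgets. Solid
lines are edges and dashed lines are legs. Each square vertex has a pendant
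neighbor, which is not drawn.}
\label{fig:reduction}
\end{figure}

\medskip
The lengths are chosen so that the best of the four routes from $s$ to $p$
through $h_1,\dots,h_4$ has length $9M+\mu(p,s)$. In particular,
\begin{equation}\label{eq:sp}
\dist(s,p)\le 9M+\mu(p,s)\le 9M.
\end{equation}
The next lemma gives the exact distances that we need.

\begin{lemma}\label{lem:dist}
Let $p$ be a point, $s$ a segment, $c\in\{0,1\}$, and $i\in[4]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The leg from $s$ to $h_i$ is a shortest path. So is the edge $p^cp$
followed by the leg from $p$ to $h_i$.
\item $\dist(s,p^c)=9M+1+\mu(p,s)$.
\item $\dist(p^0,r^1)=10M+2$ for every point $r\ne p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The paths in question traverse legs in full, and every leg leads from a gadget
to $H$. Thus a path from a gadget to $h_i$ uses an odd number of legs, and a
path between two different gadgets uses a positive even number. Every leg has
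length at least $2.9M$, so three legs contribute at least $8.7M$ and four legs
at least $11.6M$.

(i) Each of the two paths is the only one-leg path between its ends, and its
length is at most $6.1M+1<8.7M$.

(ii) The best two-leg path through one of $h_1,\dots,h_4$ has length
$9M+1+\mu(p,s)\le 9M+1$. The other two-leg paths have length at least
$(4M+1)+5M$, and paths with four or more legs are longer than this.

(iii) The path through $q_0,o,q_1$ has length $10M+2<11.6M$, so only two-leg
paths can compete with it. Those through one of $h_1,\dots,h_4$ have length at
least $11.8M$. The others use two legs of length $5M$ and at least two more
edges: the two edges at $o$ if these legs end at different common vertices, and
otherwise the path $p^0pp^1$ or $r^0rr^1$.
\end{proof}

We now show that the two instances are equivalent.

\begin{lemma}\label{lem:forward}
If some coloring $\chi$ of $\calP$ splits every segment, then $(G,k)$ is a
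\yes-instance of \gs.
\end{lemma}

\begin{proof}
Let $X=L\cup\{p^{\chi(p)}:p\in\calP\}$, so that $|X|=k$. By (F1), $X$ also
covers every shortest path whose ends lie in
$X\cup\calS\cup\{h_1,\dots,h_4\}$. Hence $X$ covers all legs that end at
$h_1,\dots,h_4$, by Lemma~\ref{lem:dist}(i).

Consider the leg from a segment $s$ to $q_c$. The segment contains a point $p$
of color $c$. The path from $s$ through $q_c$ to $p^c$ has length $9M+1$, so it
is a shortest path by Lemma~\ref{lem:dist}(ii) and~\eqref{eq:mu}. It contains
the leg.

It remains to cover $o$ and the legs from the point gadgets to $q_0$ and $q_1$.
Let $p$ be any point of color $0$ and $r$ any point of color $1$; both colors
occur because $\calS\neq\emptyset$. With dots standing for legs, the paths
\[
p^0\cdots q_0\cdots r^0\,r\,r^1,\qquad
p^0\,p\,p^1\cdots q_1\cdots r^1,\qquad
p^0\cdots q_0\,o\,q_1\cdots r^1
\]
all have length $10M+2$, so they are shortest paths by
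Lemma~\ref{lem:dist}(iii). They contain $o$ and the four legs from the gadgets
of $p$ and $r$ to $q_0$ and $q_1$. Every point belongs to such a pair, so $X$
is a geodetic set.
\end{proof}

\begin{lemma}\label{lem:backward}
If $(G,k)$ is a \yes-instance of \gs, then some coloring of $\calP$ splits
every segment.
\end{lemma}

\begin{proof}
Let $X$ be a geodetic set with $|X|\le k$. For a point $p$, let $T_p$ be the
component of $G-H$ that contains $p$.

\medskip\noindent
\emph{Step 1: $X$ consists of $L$ and exactly one vertex $v_p$ of each $T_p$.}
Any two common vertices are at distance at most $8M+2$, by way of any segment.
A path that meets $T_p$ and has both ends outside it contains a subpath between
two common vertices that uses two legs of this gadget. That subpath has length
at least $10M>8M+2$. Consequently,
\begin{equation}\label{eq:end}
\text{every shortest path that meets $T_p$ has an end in $T_p$.}
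\end{equation}
So $X$ meets each of the disjoint sets $T_p$. These sets avoid $L$, and
$L\subseteq X$ by (F1). The claim follows from $k=|L|+|\calP|$.

\medskip\noindent
\emph{Step 2: For $c\in\{0,1\}$, the vertex $v_p$ is not an internal vertex of
the leg from $p^c$ to $q_c$.}
Suppose that it is. Let $R$ be the path of length $5M+1$ formed by the edge
$pp^{1-c}$ and the leg from $p^{1-c}$ to $q_{1-c}$. Some shortest path between
vertices of $X$ visits $p^{1-c}$. It contains $R$ by (F2), and it has $v_p$ as
an end by~\eqref{eq:end}. Since $v_p$ is not on $R$, one end of $R$ is at
distance at least $5M+2$ from $v_p$. But $\dist(v_p,p)\le 5M$ by way of $p^c$,
and $\dist(v_p,q_{1-c})\le 5M+1$ by way of $q_c$ and $o$. This is a
contradiction.

\medskip\noindent
\emph{Step 3: For each segment $s$ and each $c\in\{0,1\}$, there is a point
$p\in s$ with $v_p=p^c$.}
By Step~1 and (F2), some shortest path between vertices of $X$ contains the
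whole leg from $s$ to $q_c$. Let $R$ be its subpath that starts at $s$, follows
this leg, and continues to an end $v\in X$. Then $R$ is a shortest path.

We claim that $R$ visits no vertex of $\calP\cup\calS$ after $s$. Otherwise,
let $u$ be the first one. The path $R$ reaches $u$ from $q_0$ or $q_1$. If $u$
is a segment, it has then traveled at least $8M+2$, whereas $\dist(s,u)\le 6M$
by way of $h_1$. If $u$ is a point, it has traveled at least
$(4M+1)+5M+1=9M+2$, which contradicts~\eqref{eq:sp}. This proves the claim.

So $v$ lies in the component of $G-(\calP\cup\calS)$ that contains $q_0$, $o$,
and $q_1$. By Steps~1 and~2, the only vertices of $X$ in this component are of
the form $v_p\in\{p^0,p^1\}$; say $v=v_p$. The length of $R$ is $9M+1$ if
$v_p=p^c$, and $9M+3$ if $v_p=p^{1-c}$. By Lemma~\ref{lem:dist}(ii), this
length equals $9M+1+\mu(p,s)$. Now~\eqref{eq:mu} gives $v_p=p^c$ and $p\in s$.

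\medskip
Color a point $p$ with $1$ if $v_p=p^1$, and with $0$ otherwise. By Step~3,
this coloring splits every segment.
\end{proof}

\begin{lemma}\label{lem:width}
The graph $G$ satisfies $\pw(G)\le 8$ and $\fvs(G)\le 5$.
\end{lemma}

\begin{proof}
Each component of $G-H$ is a single vertex or a subdivided star whose center is
in $\calP\cup\calS$. Such a star has a path decomposition in which each bag
holds the center and at most two consecutive vertices of one arm. Concatenate
the decompositions of all components and add $H$ to every bag. The resulting
bags have at most nine vertices, so $\pw(G)\le8$.

The vertex $q_0$ has at most one neighbor in each component of the forest
$G-H$. Hence $G-(H\setminus\{q_0\})$ is also a forest, and $\fvs(G)\le5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\gs\ is in \NP, since a vertex $v$ lies on a shortest path from $a$ to $b$
exactly when $\dist(a,v)+\dist(v,b)=\dist(a,b)$. Hardness on the stated class
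follows from Lemmas~\ref{lem:segments}, \ref{lem:forward},
\ref{lem:backward}, and~\ref{lem:width}.
\end{proof}

\section{Conclusion}

We have seen that subdivided stars attached to six common vertices already make
\gs\ \NP-complete. Four of the common vertices test whether a point lies on a
segment, and the other two represent the colors. Since treewidth is at most the
feedback vertex set number plus one, the graphs also have treewidth at most
$6$.

We do not know how far the constants can be lowered. Is \gs\ \NP-hard for some
feedback vertex set number below $5$? The case of treewidth two, pointed out by
Kellerhals and Koana~\cite{KK22}, also appears to be open. A recent preprint of
Benoit~\cite{Ben26} shows that \textsc{Metric Dimension} is \NP-complete in
that case.

\end{document}
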